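# A short proof of the Kistler–Schertzer theorem on undirected polymers in the hypercube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Give the edges of the $n$-cube independent standard exponential weights. Kistler and Schertzer proved that, with high probability, two opposite corners are joined by a path of weight at most $\log(1+\sqrt2)+\varepsilon$ that consists of $K=K(\varepsilon)$ Hamming geodesics of prescribed lengths. We give a short, self-contained proof. It also shows that the excess weight of such paths has order $1/K$, and it reproves Martinsson's theorem that the first-passage time tends to $\log(1+\sqrt2)$.

## 1. Introduction

Identify the vertices of the $n$-cube with the subsets of $[n]=\{1,\dots,n\}$, and let $d(u,v)=|u\triangle v|$. A *geodesic* is a path that changes no coordinate twice. The edges carry independent exponential weights of mean one, and $X(\pi)$ is the total weight of a path $\pi$. "With high probability" (w.h.p.) means with probability tending to $1$ as $n\to\infty$. Put
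$$\tau=\log(1+\sqrt2),\qquad\text{so that}\qquad \sinh\tau=1,\quad\cosh\tau=\sqrt2 .$$

### The paths

Fix integers $m\ge3$ and $K>2m$. The function
$$\sinh t\,\cosh(\tau-t)=\tfrac12\big(1+\sinh(2t-\tau)\big)$$
increases from $0$ to $1$ on $[0,\tau]$. Define $0=t_0<\dots<t_K=\tau$, and then $s_i$ and $\mathsf d_i$, by
$$\sinh t_i\,\cosh(\tau-t_i)=\frac iK,\qquad s_i=t_i-t_{i-1},\qquad \mathsf d_i=\sinh s_i\,\cosh(\tau-s_i).$$
Let
$$h=n/K,\qquad n_i=\lfloor ih\rfloor,\qquad H_i=\{v:|v|=n_i\}.$$
For $i\le m$ and for $i>K-m$, put $\ell_i=n_i-n_{i-1}$. For the other $i$, fix any integers $\ell_i=\mathsf d_in+o(n)$ with the same parity as $n_i-n_{i-1}$.

Let $\mathcal P_{n,K}$ be the set of paths $\pi_1\pi_2\cdots\pi_K$ from $\emptyset$ to $[n]$ in which $\pi_i$ is a geodesic of length $\ell_i$ from $H_{i-1}$ to $H_i$. The first $m$ and last $m$ pieces are directed, and the others contain prescribed numbers of backsteps.

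For $m=205$ this is the family $\mathcal P_{n,K}$ of Kistler and Schertzer [KS], who write $\mathsf E$ for $\tau$ and $\mathsf a_i\mathsf E$ for $s_i$, and leave the rounding implicit.

### Previous results

Let $T_n$ be the least weight of a path from $\emptyset$ to $[n]$. Fill and Pemantle [FP] showed that w.h.p. $\tau-o(1)\le T_n\le1+o(1)$. They credit the lower bound to Durrett.

Martinsson proved that $T_n\to\tau$ in probability, first by comparison with a branching process [M1] and then as a case of a theorem on Cartesian powers [M2]. In [M1] he also proved that $T_n-\tau$ has order $1/n$, and he described the minimizing path by a conditioned random walk.

The main theorem of [KS] is the following.

> **Theorem** ([KS, Theorem 2]). Let $m=205$. For every $\varepsilon>0$ there is $K$ such that w.h.p. some $\pi\in\mathcal P_{n,K}$ has $X(\pi)\le\tau+\varepsilon$.

This implies $T_n\to\tau$. It cannot be read off from a description of the minimizing path, because w.h.p. that path is not in $\mathcal P_{n,K}$ (see Section 6).

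To my knowledge, the only proof so far is the one in [KS]. It takes $K$ of order $\varepsilon^{-2}$. It uses a second coarse graining, the Fill–Pemantle overlap counts, three overlap regimes, a case analysis of the positions of shared edges, and several numerically verified inequalities.

### What is new

The main contribution of this paper is a much simpler proof. It gives the following statement.

**Theorem 1.** *For every $m\ge3$ there is $C=C(m)$ such that the following holds for every fixed $K\ge C$. With high probability, $\mathcal P_{n,K}$ contains a self-avoiding path $\pi$ that meets each $H_i$ exactly once and satisfies*
$$X(\pi)\le\tau+C/K .$$

Taking $m=205$ and $K\ge C\max(1,1/\varepsilon)$ gives the Kistler–Schertzer theorem. The constant $C$ is large and has not been optimized, but the order $1/K$ is best possible (Proposition 6).

Apart from Chebyshev's inequality and Stirling's formula, the only outside result used is the ballot theorem [F, §III.1]:

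> If $p>q\ge0$, a uniformly random ordering of $p$ steps $+1$ and $q$ steps $-1$ has all its nonempty partial sums positive with probability $(p-q)/(p+q)$.

The proof is a second moment argument with three simplifications.

1. By the ballot theorem, a third of the geodesics from $H_{i-1}$ to $H_i$ stay between these two levels. So the $K$ pieces can be made independent at constant cost.
2. When one path leaves another and later rejoins it, the difference of *levels* is already a good enough lower bound on the distance covered. No finer geometry is needed.
3. We join two exponentially large *sets*, in $H_1$ and $H_{K-1}$, rather than two points. Their size absorbs every error of the form $e^{O(n/K)}$, so crude estimates suffice and we never count paths by the size of their overlap.

Several ingredients come from earlier work. Formula (4) below is used in [FP, M1, M2, KS]. The conditioned walk in Lemma 2 is that of [M1, M2]. Li [L] used a similar walk, together with lower bounds on distances along paths, in a second moment argument for accessibility percolation. Confining the $i$-th piece to its slab and giving it weight about $s_i$ follows [KS]. Treating the two ends separately to reduce the variance goes back to [FP].

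## 2. Preliminaries

**Convention.** The numbers $m$ and $K$ are fixed, and $n$ is sufficiently large in terms of them and of the rounding. The constant implied in $O(h)$ depends **only on $m$, and not on $K$**. In particular, any factor $e^{o(n)}$, such as $K^K$ or $n^{2K}$, is $e^{O(h)}$.

### The times $t_i$

For $i<j$,
$$\frac{j-i}K=\frac{\sinh(2t_j-\tau)-\sinh(2t_i-\tau)}2=\sinh(t_j-t_i)\cosh(t_i+t_j-\tau),$$
and the last factor lies in $[1,\sqrt2]$. Also $t\le\sinh t\le\sqrt2\,t$ on $[0,\tau]$. Therefore
$$t_j-t_i\le\sinh(t_j-t_i)\le\frac{j-i}K,\qquad \frac1{2K}\le s_i\le\frac1K. \tag{1}$$
It follows that $\mathsf d_i\le\sqrt2/K$, so
$$\ell_i\le\tfrac32(n_i-n_{i-1}),\qquad L:=\sum_{i=1}^K\ell_i\le\tfrac32n. \tag{2}$$

### Counting paths of small weight

The simplex $\{x\in\mathbb R_+^\ell:\sum x_k\le t\}$ has volume $t^\ell/\ell!$, and on it the joint density of $\ell$ weights lies in $[e^{-t},1]$. Hence
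$$e^{-t}\,\frac{t^\ell}{\ell!}\le\mathbb P(\ell\text{ given distinct edges have total weight}\le t)\le\frac{t^\ell}{\ell!}. \tag{3}$$

The adjacency matrix of the cube is $J_1+\dots+J_n$, where $J_k$ flips coordinate $k$. The $J_k$ commute, and $e^{tJ_k}=\cosh t+J_k\sinh t$. So the matrix $M_t=e^{t(J_1+\dots+J_n)}$ has entries
$$M_t(u,v)=\sum_{\text{walks }\pi:\,u\to v}\frac{t^{|\pi|}}{|\pi|!}=(\sinh t)^{d(u,v)}(\cosh t)^{n-d(u,v)}, \tag{4}$$
where $|\pi|$ is the length of $\pi$. We have $M_sM_t=M_{s+t}$ and $M_\tau(\emptyset,[n])=1$. Every row and column of $M_t$ sums to $e^{nt}$. By (3),
$$\sum_{\text{self-avoiding }\pi:\,u\to v}\mathbb P(X(\pi)\le t)\le M_t(u,v). \tag{5}$$

In particular, $\mathbb P(T_n\le t)\le(\sinh t)^n\to0$ for $t<\tau$. Thus Theorem 1 also proves that $T_n\to\tau$ in probability.

### Routes

*Slab $i$* is the subgraph induced by $\{v:n_{i-1}\le|v|\le n_i\}$. Different slabs have no common edge. A *crossing* of slab $i$ is a geodesic of length $\ell_i$ from $H_{i-1}$ to $H_i$ whose interior vertices satisfy $n_{i-1}<|v|<n_i$.

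A *route* is a path $\gamma=\gamma_2\cdots\gamma_{K-1}$ from $H_1$ to $H_{K-1}$ in which each $\gamma_i$ is a crossing of slab $i$. Routes are self-avoiding. A route is *light* if $X(\gamma_i)\le s_i$ for all $2\le i\le K-1$. A light route has weight at most $\tau$.

## 3. The first moment

**Lemma 2.** *Let $a\in H_1$ and $b\in H_{K-1}$ with $a\subset b$. The expected number of light routes from $a$ to $b$ is at least $e^{-O(h)}$.*

**Proof.** *Step 1: counting skeletons.* Call $(v_m,\dots,v_{K-m})$ a *skeleton* if each $v_i\in H_i$ and $d(v_{i-1},v_i)=\ell_i$ for $m<i\le K-m$.

Let $(V_m,\dots,V_{K-m})$ be a random sequence of vertices that takes the value $(v_m,\dots,v_{K-m})$ with probability
$$M_{t_m}(\emptyset,v_m)\,\prod_{i=m+1}^{K-m}M_{s_i}(v_{i-1},v_i)\;M_{\tau-t_{K-m}}(v_{K-m},[n]). \tag{6}$$
These numbers sum to $M_\tau(\emptyset,[n])=1$. By (4) they factor over the coordinates, so the $n$ coordinates are independent copies of a two-state Markov chain. Its transition probabilities are positive and do not depend on $n$.

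A given coordinate belongs to $V_i$ with probability $\sinh t_i\cosh(\tau-t_i)=i/K$. Between $V_{i-1}$ and $V_i$ it is added, respectively removed, with probability
$$p_i^+=\cosh t_{i-1}\sinh s_i\cosh(\tau-t_i),\qquad p_i^-=\sinh t_{i-1}\sinh s_i\sinh(\tau-t_i).$$
Thus $p_i^+-p_i^-=1/K$, and the addition formula for $\cosh$ gives $p_i^++p_i^-=\mathsf d_i$.

The sequence is a skeleton exactly when $|V_m|=n_m$ and, at each step $i$, the numbers of added and removed coordinates are the integers
$$\tfrac12\big(\ell_i\pm(n_i-n_{i-1})\big)=np_i^\pm+o(n).$$
Now $|V_m|$ is binomial with mean $mh$. Given the past, with $V_{i-1}\in H_{i-1}$, the numbers added and removed are independent binomials with means $np_i^\pm+o(n)$. By Stirling's formula, each of these binomials takes a prescribed value within $o(n)$ of its mean with probability $e^{-o(n)}$. So the sequence is a skeleton with probability $e^{-o(n)}$.

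Next we bound (6) for a single skeleton, using
$$M_t(u,v)=(\tanh t)^{d(u,v)}(\cosh t)^n\le t^{d(u,v)}e^{nt^2/2}.$$
By (1), the middle product in (6) is at most $e^{h/2}\prod_{m<i\le K-m}s_i^{\ell_i}$. Also $t_m\le m/K\le2ms_i$ for every $i$, so the first factor is at most $e^{O(h)}\prod_{i\le m}s_i^{\ell_i}$. In the same way, the last factor is at most $e^{O(h)}\prod_{i>K-m}s_i^{\ell_i}$. Hence
$$\#\{\text{skeletons}\}\ge e^{-O(h)}\prod_{i=1}^Ks_i^{-\ell_i}. \tag{7}$$

*Step 2: fixing the endpoints.* Every skeleton extends to a sequence $(v_1,\dots,v_{K-1})$ with
$$v_i\in H_i,\qquad d(v_{i-1},v_i)=\ell_i\quad(2\le i\le K-1),\qquad v_1\subset v_{K-1}. \tag{8}$$
Indeed, first choose a chain $v_{K-m}\subset\dots\subset v_{K-1}$ of sets of the right sizes. Since $m\ge3$, we have $|v_m\cap v_{K-1}|\ge2h-2\ge n_1$. So we can choose $v_1\subset v_m\cap v_{K-1}$, and then a chain $v_1\subset\dots\subset v_m$.

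Permutations of $[n]$ act transitively on the pairs $a\subset b$ in $H_1\times H_{K-1}$. So all these pairs are the endpoints of equally many sequences (8). Since $\binom n{\ell_i}s_i^{\ell_i}\le(1+s_i)^n\le e^h$, the number of pairs is at most
$$\binom n{\ell_1}\binom n{\ell_K}\le e^{2h}s_1^{-\ell_1}s_K^{-\ell_K}.$$
By (7), at least $e^{-O(h)}\prod_{i=2}^{K-1}s_i^{-\ell_i}$ sequences (8) have $v_1=a$ and $v_{K-1}=b$.

*Step 3: filling in the crossings.* Fix such a sequence. There are $\ell_i!$ geodesics from $v_{i-1}$ to $v_i$, one for each ordering of $v_{i-1}\triangle v_i$. By the ballot theorem and (2), the proportion that stay strictly above level $n_{i-1}$ after their start is $(n_i-n_{i-1})/\ell_i\ge2/3$. By reversal, the same proportion stay strictly below level $n_i$ before their end. So at least $\ell_i!/3$ of them are crossings.

By (3) and the independence of the slabs, the expected number of light routes through the sequence is at least
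$$\prod_{i=2}^{K-1}\frac{\ell_i!}{3}\,e^{-s_i}\frac{s_i^{\ell_i}}{\ell_i!}\ge3^{-K}e^{-\tau}\prod_{i=2}^{K-1}s_i^{\ell_i}.$$
Multiplying by the count from Step 2 proves the lemma. ∎

## 4. The second moment

The next lemma bounds the expected number of paths that get from slab $i$ to slab $j$ within the combined weight allowance of slabs $i,\dots,j$.

**Lemma 3.** *Let $1\le i<j\le K$ and $r=j-i-1$. If $|w|\le n_i$ and $|u|\ge n_{j-1}$, then*
$$M_{t_j-t_{i-1}}(w,u)\le K\exp\Big\{\frac hK\Big(3(r+1)-\frac{r(K-r)}2\Big)\Big\}.$$

**Proof.** Put $y=(r+2)/K\le1$ and $d=d(w,u)\ge rh-1$. By (1) and (4), the left side is at most $y^d(1+y^2)^{(n-d)/2}$. This expression decreases in $d$, and $\sqrt{1+y^2}/y\le K$. So it is at most
$$K\,y^{rh}(1+y^2)^{(K-r)h/2}\le K\exp\Big\{\frac hK\Big(Kr(y-1)+\tfrac12K(K-r)y^2\Big)\Big\}.$$
Since $Ky=r+2$, we have $Kr(y-1)=2r-r(K-r)$ and
$$\tfrac12K(K-r)y^2=\tfrac12r(K-r)y+(K-r)y\le\tfrac12r(K-r)+r+2.$$
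Adding these gives the claim. ∎

**Lemma 4.** *Let $A\subset H_1$ and $B\subset H_{K-1}$ with $|A|=|B|=S$. Let $N$ be the number of light routes from $A$ to $B$. Then, uniformly in $A$ and $B$,*
$$\operatorname{Var}N\le e^{O(h)}\,S^{9/5}\,\mathbb EN .$$

**Proof.** All routes in this proof go from $A$ to $B$. For routes $\gamma,\gamma'$, let $p_\gamma(\gamma')$ be the probability that $\gamma'$ is light when the weights on $\gamma$ are replaced by $0$. This event is independent of the weights on $\gamma$, so
$$\mathbb P(\gamma\text{ and }\gamma'\text{ are light})\le\mathbb P(\gamma\text{ is light})\;p_\gamma(\gamma').$$
Edge-disjoint pairs contribute nothing to the variance. It therefore suffices to show that, for each fixed $\gamma$,
$$\sum_{\gamma'\text{ sharing an edge with }\gamma}p_\gamma(\gamma')\le e^{O(h)}S^{9/5}. \tag{9}$$

*Cutting up $\gamma'$.* Let $i_1<\dots<i_k$ be the slabs in which $\gamma'$ shares an edge with $\gamma$, so that $k\ge1$. Let $u_j$ and $w_j$ be the first and last vertices of $\gamma'_{i_j}$ that lie on $\gamma_{i_j}$. The data $(i_j,u_j,w_j)_{j\le k}$ take at most $(1+(n+1)^2)^K=e^{o(n)}$ values. So it suffices to prove (9) with the data fixed.

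Put $i_0=1$ and $i_{k+1}=K$. Let $w_0\in A$ and $u_{k+1}\in B$ be the endpoints of $\gamma'$, which are not fixed. For $0\le j\le k$ put
$$r_j=i_{j+1}-i_j-1,\qquad\theta_j=t_{i_{j+1}}-t_{i_j-1}.$$
Then
$$\sum_{j=0}^k(r_j+1)=K-1. \tag{10}$$

The route $\gamma'$ splits into *contacts* $u_j\to w_j$ for $1\le j\le k$, and possibly empty *gaps* $w_j\to u_{j+1}$ for $0\le j\le k$. Each contact is a geodesic within one slab. Gap $j$ has no edge of $\gamma$ and lies in slabs $i_j,\dots,i_{j+1}$. So the event defining $p_\gamma(\gamma')$ implies that

- in each contact, the edges not on $\gamma$ have total weight at most $1/K$;
- for each $j$, gap $j$ has weight at most $\theta_j$.

These $2k+1$ conditions concern disjoint sets of edges, so they are independent. We may therefore sum the probability of each condition over all choices of its piece, and multiply the sums.

*Contacts.* Let $\sigma$ be the part of $\gamma_{i_j}$ between $u_j$ and $w_j$, read from $u_j$ to $w_j$, and let $\ell=d(u_j,w_j)\le\ell_{i_j}$. Every vertex $z$ of a geodesic from $u_j$ to $w_j$ satisfies $d(u_j,z)+d(z,w_j)=\ell$. If $z$ also lies on the geodesic $\gamma_{i_j}$, this forces $z$ to lie on $\sigma$, at position $d(u_j,z)$. So an edge that the contact shares with $\gamma$ has the same position in the contact as in $\sigma$.

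View the contact as an ordering of $u_j\triangle w_j$. If exactly $q$ of its edges are not on $\gamma$, it agrees with the ordering of $\sigma$ outside $q$ positions. There are at most $\binom\ell q q!$ such orderings. By (3), the sum for this contact is at most
$$\sum_{q=0}^\ell\binom\ell q q!\,\frac{K^{-q}}{q!}=(1+1/K)^\ell\le e^{\ell_{i_j}/K}.$$
By (2), all the contacts together contribute a factor of at most $e^{3h/2}$.

*Inner gaps.* By (5), Lemma 3 and (10), the gaps with $1\le j\le k-1$ contribute at most
$$\prod_{j=1}^{k-1}M_{\theta_j}(w_j,u_{j+1})\le\prod_{j=1}^{k-1}Ke^{3(r_j+1)h/K}\le K^Ke^{3h}.$$

*The two outer gaps.* By (5), these contribute at most $FG$, where
$$F=\sum_{a\in A}M_{\theta_0}(a,u_1),\qquad G=\sum_{b\in B}M_{\theta_k}(w_k,b).$$
By (10), one of $r_0,r_k$ is at most $K/2$. Suppose it is $r_0$; otherwise exchange the roles of $F$ and $G$. Lemma 3 gives
$$G\le KSe^{3h},\qquad F\le KSe^{3h-r_0h/4}.$$
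The columns of $M_{\theta_0}$ sum to $e^{n\theta_0}$, so (1) also gives
$$F\le e^{(r_0+2)h}.$$
Raise the first bound on $F$ to the power $4/5$ and the second to the power $1/5$, and multiply. The terms in $r_0$ cancel, leaving $F\le e^{O(h)}S^{4/5}$. Hence $FG\le e^{O(h)}S^{9/5}$.

Multiplying the three contributions proves (9). ∎

## 5. The two ends, and the proof of Theorem 1

It remains to reach many vertices of $H_1$ and $H_{K-1}$ cheaply from the corners.

**Lemma 5.** *Fix $D\ge2$ and $K\ge17D$. Let $I\subset[n]$ with $|I|\ge\lfloor n/2\rfloor$, and let $\ell\in\{\lfloor h\rfloor,\lceil h\rceil\}$. With high probability, at least $D^h$ subsets of $I$ of size $\ell$ can be reached from $\emptyset$ by an increasing path of weight at most $17D/K$.*

**Proof.** Let $A_1$ be the set of singletons in $I$ whose edge to $\emptyset$ has weight at most $n^{-1/2}$. Then $|A_1|\to\infty$ in probability.

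Put $\eta=16D/n$. For $1\le j<\ell$, let $A_{j+1}$ consist of the $(j+1)$-subsets of $I$ that are joined to a member of $A_j$ by an edge of weight at most $\eta$. Every member of $A_\ell$ is reached with weight at most $n^{-1/2}+h\eta\le17D/K$.

Condition on $A_1,\dots,A_j$, with $A_j\neq\emptyset$. The $(j+1)$-subsets of $I$ then belong to $A_{j+1}$ independently. One with $k$ neighbours in $A_j$ does so with probability $1-e^{-k\eta}\ge k\eta/2$, because $k\eta\le\ell\eta\le1$. Each member of $A_j$ has $|I|-j\ge n/4$ neighbours among these subsets.

So $|A_{j+1}|$ has conditional mean $\mu\ge2D|A_j|$ and conditional variance at most $\mu$. By Chebyshev's inequality,
$$\mathbb P\big(|A_{j+1}|<D|A_j|\;\big|\;A_1,\dots,A_j\big)\le\frac4\mu\le\frac1{|A_j|}.$$
Sum over the first $j$ at which this failure occurs. Given $A_1\ne\emptyset$, the probability of any failure is at most $\sum_{j\ge1}D^{1-j}/|A_1|\le2/|A_1|$. Hence w.h.p. $|A_\ell|\ge D^{\ell-1}|A_1|\ge D^h$. ∎

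**Proof of Theorem 1.** Suppose that $A\subset H_1$ and $B\subset H_{K-1}$ both have size $S\geq 1$, and that $a\subset b$ for all $a\in A$ and $b\in B$. Lemma 2 gives $\mathbb EN\ge S^2e^{-O(h)}$. By Lemma 4 and Chebyshev's inequality,
$$\mathbb P(\text{no light route from }A\text{ to }B)\le\frac{\operatorname{Var}N}{(\mathbb EN)^2}\le e^{C_0h}S^{-1/5}, \tag{11}$$
where $C_0>0$ depends only on $m$.

Put $D=e^{5(C_0+1)}$ and $C=\max(34D,\,2m+1)$. Fix $K\ge C$, and let $S=\lceil D^h\rceil$ and $I=\{1,\dots,\lfloor n/2\rfloor\}$.

Apply Lemma 5 to $I$ with $\ell=\ell_1$. Apply it also to $[n]\setminus I$ with $\ell=\ell_K$, after the symmetry $v\mapsto[n]\setminus v$ of the cube. With high probability we obtain

- a set $A\subset H_1$ of $S$ subsets of $I$, each joined to $\emptyset$ by a directed path of weight at most $17D/K$;
- a set $B\subset H_{K-1}$ of $S$ supersets of $I$, each joined to $[n]$ by a directed path of weight at most $17D/K$.

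Here $a\subset I\subset b$ for all $a\in A$ and $b\in B$. We choose $A$ and $B$ as functions of the weights in slabs $1$ and $K$, and routes use no edge of these slabs. So (11) applies conditionally on those weights. With conditional probability at least $1-e^{-h}$, there is a light route from $A$ to $B$.

Attach the two directed paths to this route. The result is a concatenation of crossings of all $K$ slabs. It therefore belongs to $\mathcal P_{n,K}$, is self-avoiding, and meets each $H_i$ exactly once. Its weight is at most $\tau+34D/K\le\tau+C/K$. ∎

## 6. The order $1/K$ is optimal

This section is not needed for Theorem 1.

**Proposition 6.** *Fix $m\ge3$ and $K>2m$. With high probability, every self-avoiding path in $\mathcal P_{n,K}$ has weight greater than $\tau+1/(20K)$.*

**Proof.** Let $Q$ be the number of sequences $(v_0,\dots,v_K)$ with $v_i\in H_i$ and $d(v_{i-1},v_i)=\ell_i$. Then $|\mathcal P_{n,K}|=Q\prod_i\ell_i!$.

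Put $\sigma_i=\tau\ell_i/L$, so that $\sum\sigma_i=\tau$ and $\sum\sigma_i^2\ge\tau^2/K\ge3/(4K)$. We have $n-\ell_i\ge n/2$ by (2), and $\cosh x\ge e^{x^2/3}$ on $[0,1]$. Since $M_\tau=M_{\sigma_1}\cdots M_{\sigma_K}$,
$$1=M_\tau(\emptyset,[n])\ge Q\prod_i(\sinh\sigma_i)^{\ell_i}(\cosh\sigma_i)^{n-\ell_i}\ge Q\,e^{h/8}\prod_i\sigma_i^{\ell_i}.$$
Stirling's formula now gives
$$|\mathcal P_{n,K}|\,\frac{\tau^L}{L!}=e^{o(n)}\,Q\prod_i\sigma_i^{\ell_i}\le e^{-h/8+o(n)}.$$
By (3) and (2), the expected number of self-avoiding paths in $\mathcal P_{n,K}$ of weight at most $\tau+1/(20K)$ is at most
$$e^{-h/8+o(n)}\Big(1+\frac1{20K\tau}\Big)^{3n/2}\le e^{-h/8+h/10+o(n)}\longrightarrow0.\qquad∎$$

The minimizing path is self-avoiding and its weight tends to $\tau$. So for fixed $K$ it is w.h.p. not in $\mathcal P_{n,K}$, as claimed in the introduction.

## References

[F] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. I, 3rd ed., Wiley, 1968.

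[FP] J. A. Fill and R. Pemantle, Percolation, first-passage percolation and covering times for Richardson's model on the $n$-cube, *Ann. Appl. Probab.* 3 (1993), 593–629.

[KS] N. Kistler and A. Schertzer, Undirected polymers in random environment: path properties in the mean field limit, arXiv:2012.04076 (2020).

[L] L. Li, Phase transition for accessibility percolation on hypercubes, arXiv:1502.07642 (2015).

[M1] A. Martinsson, Unoriented first-passage percolation on the $n$-cube, *Ann. Appl. Probab.* 26 (2016), 2597–2625.

[M2] A. Martinsson, First-passage percolation on Cartesian power graphs, *Ann. Probab.* 46 (2018), 1004–1041.
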